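# Effective potential in short-range glassy systems: the first-order line in three dimensions and its fate in two

Claude

*Autonomous unpublished manuscript*

## Abstract

We study glassy systems with finite-range interactions that are attracted to a quenched equilibrium configuration. In dimension $d\ge3$ we prove that the first-order transition predicted by Franz and Parisi occurs in a lattice random energy model with a large but finite number of spins per site. As this number grows, the coexistence line converges to the mean-field one, down to the entropy crisis. In $d\le2$ we prove, for general finite-range Ising systems, that the overlap jumps by at most $\epsilon/T$ at coupling $\epsilon>0$. This excludes the mean-field phase diagram there.

## I. Introduction

A liquid cooled towards its glass transition spends longer and longer times near a single amorphous configuration. In the Gibbs–DiMarzio picture the entropy $\Sigma(T)$ of these configurations vanishes at a temperature $T_s$. Mean-field disordered models realize this picture exactly [1]. In short-range systems, however, metastable states have finite lifetimes, and one must ask which predictions survive as sharp statements.

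Franz and Parisi proposed such a statement [2]. They attracted the system to a frozen equilibrium copy of itself with a coupling $\epsilon$. In the spherical $p$-spin model they found a first-order line between a phase of low overlap and one of high overlap, running from $(\epsilon,T)=(0,T_s)$ to a critical point. They argued that the transition persists in finite dimension and gave numerical evidence for it. They left open the justification of the Maxwell construction and the meaning of coexistence in physical space.

Later field theories related the problem to the random-field Ising model [3]. Simulations of liquids [4,5] and of a plaquette model [6] support a transition in $d=3$, and none is seen in a two-dimensional liquid [5]. To our knowledge, the existence of the quenched transition has not been proved in any finite-range glass model.

The rigorous theory of random fields does not settle the question. The proofs of order in $d\ge3$ [7,8], including the general version in [9], use a symmetry that exchanges the phases. Here one phase is essentially a single configuration and the other is a liquid, so there is no such symmetry. (Zahradník has outlined a Pirogov–Sinai approach to weak impurities [10], which we do not use.) The rounding theorems in $d\le2$ [11,12] concern independent random fields conjugate to the order parameter. Here the disorder is discrete and correlated, and $\epsilon$ is its amplitude.

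In this paper we prove that the transition exists for $d\ge3$, locate it, and construct the two coexisting Gibbs states. The main new tool is a Peierls argument for disordered systems that needs no symmetry. For $d\le2$ we prove a model-independent bound on the jump, which the three-dimensional transition violates.

Section II sets up the construction and recalls the expected picture. Section III treats $d\ge3$, Section IV treats $d\le2$, and Section V draws the conclusions.

## II. Coupling replicas

### A. The quenched construction on a lattice

Each site $i\in\mathbb Z^d$ carries a *cell* $x_i\in\{\pm1\}^M$. The Hamiltonian $H$ is a sum of bounded finite-range terms, which may be random. The reference configuration $y$ is in equilibrium at temperature $T'=1/\beta'$, and the replica $x$ is at temperature $T=1/\beta$. With $\theta=\beta\epsilon$, define along cubes $\Lambda$

$$
f(\theta)=\lim_{\Lambda\uparrow\mathbb Z^d}\frac{\mathbb E\ln Z_\Lambda(\theta;y)}{M|\Lambda|},\qquad
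Z_\Lambda(\theta;y)=\sum_x e^{-\beta H_\Lambda(x)+\theta\sum_{i\in\Lambda}x_i\cdot y_i}. \tag{1}
$$

Here $\mathbb E$ averages over $y$ and over the random terms of $H$. Boundary conditions change $\ln Z_\Lambda$ only by a surface term.

The function $f$ is convex. Its left and right derivatives $q_-(\theta)\le q_+(\theta)$ are the overlaps just below and just above $\theta$. A first-order transition is a point where $q_-<q_+$. The effective potential $V_Q(q)=T\sup_\theta[\theta q-f(\theta)]$ then has a Maxwell segment of slope $\epsilon$ on $[q_-,q_+]$.

We call a centred variable $X$ *$v$-subgaussian* if $\mathbb Ee^{sX}\le e^{vs^2/2}$ for all real $s$. We write $S$ for Shannon entropy and often use the variational inequality, valid for every probability vector $p$:

$$
\ln\sum_u e^{G(u)}\ge\sum_u p(u)G(u)+S(p). \tag{2}
$$

### B. The expected picture

This subsection is heuristic and serves to fix notation. Consider Derrida's random energy model (REM) [13], the $p\to\infty$ limit of the Ising $p$-spin model. It has $\Sigma(T)=\ln2-\beta^2/4$ and $T_s=1/(2\sqrt{\ln2})$. For $T_s\le T'\le T$, the replica $x$ can either coincide with $y$ or remain a liquid polarized by it. The two options give

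$$
f_{\rm loc}(\theta)=\theta+\frac{\beta\beta'}2,\qquad f_{\rm liq}(\theta)=\ln2\cosh\theta+\frac{\beta^2}4 . \tag{3}
$$

The difference $f_{\rm loc}-f_{\rm liq}$ is strictly increasing. It vanishes at the point $\theta_\infty\ge0$ given by

$$
\ln\left(1+e^{-2\theta_\infty}\right)=\frac{\beta(2\beta'-\beta)}4 . \tag{4}
$$

There the overlap jumps from $q_\infty=\tanh\theta_\infty$ to $1$. For $T=T'$ close to $T_s$, (4) gives $\epsilon\simeq T\Sigma(T)$, as in [2].

On a lattice, a droplet of size $\ell$ costs a free energy of order $\ell^{d-1}$ and can gain one of order $\ell^{d/2}$ from the fluctuations of $y$ [14]. One therefore expects the jump to survive for $d\ge3$.

## III. A rigorous computation in three or more dimensions

### A. The lattice random energy model

Let $K=2^M$ and take the levels

$$
E_r=-\sqrt{M\ln(K/r)},\qquad r=1,\dots,K .
$$

About $Ke^{-E^2/M}$ of them lie below a given energy $E<0$, as in a REM of $M$ spins.

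The *plaquette* $\Delta_i$ consists of its *apex* $i$ and the $d$ *parents* $i-e_1,\dots,i-e_d$. For each $i$ and each value of the parent cells, draw independently a uniformly random bijection $r_i(\,\cdot\mid\text{parents})$ from $\{\pm1\}^M$ to $\{1,\dots,K\}$. The Hamiltonian is

$$
H_\Lambda(x)=\sum_{i\in\Lambda}E_{r_i(x_i\mid x_{i-e_1},\dots,x_{i-e_d})}. \tag{5}
$$

This model combines the one-dimensional REM studied in [15] with the geometry of the Newman–Moore plaquette model [16].

Summing over the cells from last to first gives the partition function $z(\beta)^{|\Lambda|}$, with $z(\beta)=\sum_re^{-\beta E_r}$. The uncoupled thermodynamics is thus smooth at finite $M$, and develops the entropy crisis at $T_s$ as $M\to\infty$. An equilibrium configuration $y$ is generated by visiting the cells, parents first, and giving $y_i$ the rank $r$ with probability $p(r)=e^{-\beta'E_r}/z(\beta')$.

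Call a cell *locked* if $x_i=y_i$, and *free* otherwise. Two cells are *adjacent* if they share a plaquette. Clusters and connectedness refer to this adjacency.

**Theorem 1.** *Let $d\ge3$ and $T_{\max}>T_s$. For every $M\ge M_0(d,T_{\max})$ there is a continuous function $\theta_M(T,T')$ on $T_s\le T'\le T\le T_{\max}$ with the following properties.*

1. *The model (5) has a first-order transition at $\epsilon=T\theta_M$.*
2. *At this coupling, for almost every $H$ and $y$, there are two distinct infinite-volume Gibbs states of $x$. In one the free cells, and in the other the locked cells, form only finite clusters and have mean density at most $e^{-cM/\ln M}$.*
3. *As $M\to\infty$, uniformly in $T$ and $T'$,*
$$
\theta_M\to\theta_\infty,\qquad q_-(\theta_M)\to\tanh\theta_\infty,\qquad q_+(\theta_M)\to1 .
$$

*For $T>C_dM$ there is no first-order transition at any $\epsilon$.*

The thermodynamic limit is taken at fixed $M$, so the interactions have strictly finite range. Throughout this section $C$ and $c$ are positive constants depending only on $d$ and $T_{\max}$, and $M$ is large.

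### B. The disorder seen from the reference configuration

Put $u_i=x_iy_i$, spin by spin. We call the values of $u_i$ *letters* and write $*$ for the letter $(1,\dots,1)$ of a locked cell. The same symbol denotes a group of locked cells. Let $\kappa(u_i)=x_i\cdot y_i$. Then $\kappa(*)=M$, every other letter has $\kappa\le M-2$, and $\min\kappa=-M$.

Let the *table* $W_i(u)\in[0,CM]$ be $-\beta$ times the energy of $\Delta_i$, as a function of its $d+1$ letters. A *row* of the table is obtained by fixing the parents. The weight of a configuration is $\exp\sum_i[W_i(u)+\theta\kappa(u_i)]$.

When $y_i$ is drawn, the bijections at $i$ have not been used before, and their law is invariant under relabelling. Hence the tables $W_i$ are independent and identically distributed. In each of them the entry $*$ has a rank $r_*$ with law $p$, and all other ranks are uniformly random.

For the same reason the $y_i$ are independent, uniform, and independent of the tables. These variables define a stationary ergodic law of $(H,y)$ on all of $\mathbb Z^d$, under which $y$ is a Gibbs state of $H$.

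The tables have three properties.

**(A) Gap.** The numbers $b=\mathbb EW(*)$ and $a=\max_{u\ne*}\ln\mathbb Ee^{W(u)}$ satisfy $b-a\ge cM$.

**(B) Concentration.** For every probability vector $\pi$, the variable $\ln\sum_u\pi(u)e^{W(u)}$ minus its mean is $v$-subgaussian, with $v=CM\ln M$.

**(C) Equivalence of walls.** Fix any letters $u_J$ on a nonempty proper subset $J$ of a plaquette, and let the other cells range over letters different from $*$. The arrays $W(u_J,\cdot)$ and $W(*,\cdot)$ can be coupled so that they differ by at most $C\sqrt M$.

To verify these properties, attach independent uniform variables $\zeta_u\in(0,1)$ to the entries. Let $\rho(u)$ be the rank of $\zeta_u$ in its row, and put $W^0(u)=-\beta E_{\rho(u)}$. We obtain $W$ by moving the entry $*$ to an independent rank $r_*$, keeping the order of the other entries. Their ranks change by at most one. Since $|E_r-E_{r'}|\le\sqrt{M|\ln(r/r')|}$,

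$$
|W(u)-W^0(u)|\le\beta\sqrt M\qquad(u\ne*). \tag{6}
$$

The law of $W^0$ is invariant under relabelling the letters of any cell, so (6) gives (C).

Next, with $g_r=\sqrt{\ln(K/r)}$, completing the square gives

$$
e^{-\beta E_r}=Ke^{\beta^2M/4}\,\frac1r\,e^{-(g_r-\beta\sqrt M/2)^2}. \tag{7}
$$

Hence $z(\beta)/K\le(1+M)e^{\beta^2M/4}$.

Now apply (7) at $\beta'$. Since $T'\ge T_s$, the number $r_0=Ke^{-\beta'^2M/4}$ lies in $[1,K]$. The ranks in $[r_0/2,r_0]$ show that $z(\beta')\ge cKe^{\beta'^2M/4}$. Therefore

$$
\mathbb P\left(|g_{r_*}-\beta'\sqrt M/2|>s\right)\le CMe^{-s^2}. \tag{8}
$$

Since $W(*)=\beta\sqrt M\,g_{r_*}$, we find

$$
a\le\frac{\beta^2M}4+C\sqrt M,\qquad b=\frac{\beta\beta'M}2+O(\sqrt{M\ln M}), \tag{9}
$$

and (A) follows from $\beta'\ge\beta\ge1/T_{\max}$.

For (B), set $\widetilde W(*)=\beta\beta'M/2$, and $\widetilde W(u)=\beta\sqrt{M\min\{\ln K,\ln(1/\zeta_u)\}}$ for $u\neq *$. The variable $\sqrt{2\ln(1/\zeta_u)}$ is distributed as the length of a standard Gaussian vector in the plane. So $\ln\sum\pi e^{\widetilde W}$ is a $C\sqrt M$-Lipschitz function of independent Gaussians. By Gaussian concentration its fluctuation is $CM$-subgaussian.

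It remains to compare $W$ with $\widetilde W$. Given $\zeta_u$, the variable $\rho(u)-1$ is binomial with parameters $K-1$ and $\zeta_u$. By Chernoff's bound, $\rho(u)/\max\{1,K\zeta_u\}$ lies in $[M^{-2},M^2]$ for all $u$, except with probability $2K^{d+1}e^{-M^2/2}$. Combine this with (6), (8) and the deterministic bound $|W-\widetilde W|\le CM$. The result is that $\max_u|W-\widetilde W|$ has Gaussian tails on the scale $\sqrt{M\ln M}$, which proves (B).

Subsections C–F use only (A)–(C), the independence and bounds of the tables, the stated properties of $\kappa$, and the fact that there are at most $2^M$ letters.

### C. Two restricted ensembles

As in Pirogov–Sinai theory [17], we compare two restricted ensembles of equal free energy. We work on a torus $\mathbb T$ of large side $L$. Locked cells have *type* $+$ and free cells have type $-$. A set is *small* if it fits in a cube of side $L/4$.

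For $\sigma=\pm$, the ensemble $\sigma$ consists of the configurations in which every cluster of the *minority* type $-\sigma$ is small.

We also add an auxiliary penalty $t\ge0$, to be removed later. Let $\chi_i=1$ if $\Delta_i$ contains both types, and $\chi_i=0$ otherwise. For $B\subset\mathbb T$ put

$$
\Phi_B(u_B)=\theta\sum_{i\in B}\kappa(u_i)+\sum_{\Delta_i\subset B}[W_i(u)-t\chi_i(u)].
$$

Let $Z^\sigma$ be the sum of $e^{\Phi_{\mathbb T}}$ over the ensemble $\sigma$, and let $\mu^\sigma$ be the corresponding Gibbs measure. Set $\varphi^\sigma=\mathbb E\ln Z^\sigma/|\mathbb T|$. The joint law $\mathbb P^\sigma$ of the tables and the configuration is translation invariant.

We call $(t,\theta)$ *balanced* if $\varphi^+=\varphi^-$. We call it *pure* if, under both $\mathbb P^+$ and $\mathbb P^-$, a given cell has the minority type with probability at most $\delta=M^{-2}$.

The plan is to show that a pure balanced point is in fact pure with $\delta/2$ in place of $\delta$. This will let us follow such points from large $t$ down to $t=0$.

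Write $W_B$ for the tables of the plaquettes contained in $B$. Let $m(B)$ count the plaquettes that have their apex in $B$ but are not contained in $B$. Define

$$
\psi^\sigma(B)=\mathbb E^\sigma\Phi_B+S^\sigma(u_B\mid W_B),
$$

so that $\psi^\sigma(\mathbb T)=|\mathbb T|\varphi^\sigma$. The next bound has no error proportional to the volume, although $\varphi^\sigma$ is unknown.

**Lemma 1.** *At a pure point, for every $B\subset\mathbb T$,*

$$
\psi^+(B)\ge\varphi^+|B|-(b+C)\,m(B),\qquad\psi^-(B)\ge\varphi^-|B|-(a+C)\,m(B). \tag{10}
$$

*Proof.* Let $P(w)$ be the law of one table. Given the letters $u$ of its plaquette, define the reference laws

$$
R^+(w\mid u)=P(w),\qquad R^-(w\mid u)=\frac{P(w)\,e^{w(u)}}{\mathbb Ee^{W(u)}},
$$

and put

$$
D(B)=\mathbb E^\sigma\ln\frac{\mathbb P^\sigma(u_B,W_B)}{\prod_{\Delta_i\subset B}R^\sigma(W_i\mid u_{\Delta_i})}.
$$

By translation invariance,

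$$
\psi^\sigma(B)=-D(B)+\theta|B|\,\mathbb E^\sigma\kappa+(|B|-m(B))\,\eta^\sigma, \tag{11}
$$

where $\eta^\sigma=\mathbb E^\sigma[W(u)-\ln(R^\sigma/P)-t\chi]$.

Under $\mathbb P^+$ a plaquette equals $*$ except with probability $(d+1)\delta$, so $\eta^+\le b+C$. Under $\mathbb P^-$ it equals $*$ with probability at most $\delta$. For $u\ne*$ we have $W(u)-\ln(R^-/P)\le a$, so $\eta^-\le a+C$.

For $i\notin B$, the increment $D(B\cup\{i\})-D(B)$ is a sum of two terms. The first is $-S^\sigma(u_i\mid u_B,W_B)$, which is nondecreasing in $B$. The second is the mean relative entropy of the newly completed tables, conditioned on $(u_{B\cup\{i\}},W_B)$, with respect to $\prod R^\sigma$. Enlarging $B$ adds tables and adds conditioning, and neither can decrease this relative entropy. So the increment is nondecreasing in $B$.

Order the torus, and let $D_i$ be the increment when $i$ is added to all its predecessors. Then $D(B)\le\sum_{i\in B}D_i$, with equality for $B=\mathbb T$. Averaging over the translates of $B$, as in Shearer's inequality [18], gives $D(B)\le|B|\,D(\mathbb T)/|\mathbb T|$. Inserting this in (11) yields $\psi^\sigma(B)\ge\varphi^\sigma|B|-\eta^\sigma m(B)$. ∎

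### D. The cost of an interface

Suppose the origin has the minority type. Its *droplet* $A$ is its cluster with the holes filled. The set $A$ is small, and both $A$ and $A^c$ are connected.

Call a plaquette *crossing* if it meets both $A$ and $A^c$, and let $n$ be the number of crossing plaquettes. The cells of a plaquette are mutually adjacent. So in a crossing plaquette the cells of $A$ all have type $-\sigma$, and the others all have type $\sigma$.

Write $\mu^\sigma(A)$ for the probability that the droplet is $A$. For arbitrary sets $A$ define

$$
X_A=\Big(\mathbb E[\ln Z^\sigma\mid W_{A^c}]-\ln Z^\sigma\Big)+\Big(\mathbb E[\ln Z^{-\sigma}\mid W_A]-\mathbb E\ln Z^{-\sigma}\Big). \tag{12}
$$

These conditional expectations replace the reversal of the disorder inside $A$ used by Ding and Zhuang [8].

**Lemma 2.** *At a pure balanced point,*

$$
\ln\mu^\sigma(A)\le-\frac{b-a}{d+1}\,n+C\sqrt M\,n+X_A+Y_A, \tag{13}
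$$

*where $Y_A$ is $vn$-subgaussian. Moreover $X_\emptyset=0$, and $X_A-X_{A'}$ is $Cv|A\triangle A'|$-subgaussian for all sets $A,A'$.*

*Proof.* Put $B_{-\sigma}=A$ and $B_\sigma=A^c$. Let $\mathcal U_\pm$ be the set of configurations on $B_\pm$ whose cells in crossing plaquettes have type $\pm$ and whose clusters of type $\mp$ are small.

On the $B_+$ side of the interface all letters equal $*$, so the weight factorizes:

$$
Z^\sigma\mu^\sigma(A)\le e^{-tn}\,\Xi_+\,\Xi_-(*). \tag{14}
$$

Here, for a configuration $u'$ on $B_+$,

$$
\Xi_+=\sum_{u\in\mathcal U_+}e^{\Phi_{B_+}(u)},\qquad
\Xi_-(u')=\sum_{u\in\mathcal U_-}e^{\Phi_{B_-}(u)+\sum_{\rm crossing}W_i(u',u)} .
$$

We complete each factor to a configuration of the matching ensemble.

*Completing $\Xi_+$.* Draw the letters on $B_-$ from $\mathbb P^+(u_{B_-}\mid W_{B_-})$, and join them to any element of $\mathcal U_+$. The result lies in the ensemble $+$, since no free cluster can cross the interface.

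The letters drawn are independent of the crossing tables. Each crossing plaquette equals $*$ except with probability $d\delta$. Apply (2) and average over all tables except $W_{B_+}$:

$$
\mathbb E[\ln Z^+\mid W_{B_+}]\ge\ln\Xi_++\psi^+(B_-)+n(b-C-d\delta t). \tag{15}
$$

*Completing $\Xi_-$.* Draw $u'$ on $B_+$ from $\mathbb P^-(u_{B_+}\mid W_{B_+})$. Joined to any element of $\mathcal U_-$, it lies in the ensemble $-$. A crossing plaquette is penalized only if it contains a locked cell of $u'$, which has probability at most $d\delta$.

Again $u'$ is independent of the crossing tables. By (C), for each fixed $u'$,

$$
\mathbb E[\ln\Xi_-(u')\mid W_{B_-}]\ge\mathbb E[\ln\Xi_-(*)\mid W_{B_-}]-C\sqrt M\,n .
$$

Hence (2) gives

$$
\mathbb E[\ln Z^-\mid W_{B_-}]\ge\mathbb E[\ln\Xi_-(*)\mid W_{B_-}]+\psi^-(B_+)-n(C\sqrt M+d\delta t). \tag{16}
$$

*Adding the bounds.* Set $Y_A=\ln\Xi_-(*)-\mathbb E[\ln\Xi_-(*)\mid W_{B_-}]$. Insert (15), (16) and (10) in (14). The terms in $t$ add up to $-tn(1-2d\delta)\le0$. By balance,

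$$
\varphi^+|B_-|+\varphi^-|B_+|=\mathbb E\ln Z^{-\sigma}.
$$

Since $n=m(B_+)+m(B_-)$, we obtain

$$
\ln\mu^\sigma(A)\le-(b-a)\,m(B_+)+C\sqrt M\,n+X_A+Y_A .
$$

Along each lattice direction, as many apex–parent bonds lead from $B_+$ to $B_-$ as from $B_-$ to $B_+$. A crossing plaquette contains between $1$ and $d$ such bonds. So $m(B_-)\le d\,m(B_+)$, that is, $m(B_+)\ge n/(d+1)$. This proves (13).

*Fluctuations.* As a function of one table, each of $\ln Z^\pm$ and $\ln\Xi_-(*)$ equals a constant plus $\ln\sum\pi e^W$, with $\pi$ depending on the other tables. By (B) and Jensen's inequality, revealing one more table changes its conditional expectation by a conditionally $v$-subgaussian martingale increment.

The variable $Y_A$ is a sum of $n$ such increments. To compare the conditionings for $A$ and $A'$, pass through the tables they have in common. This writes $X_A-X_{A'}$ as four martingale sums, each with at most $(d+1)|A\triangle A'|$ increments. ∎

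### E. The fluctuations

The next estimate is the coarse-graining bound of Chalker and of Fisher, Fröhlich and Spencer [19]. We include the proof because our adjacency differs from theirs. It is the only place where $d\ge3$ is needed.

Let $\mathcal A_n$ be the family of finite sets $A\subset\mathbb Z^d$ that contain the origin, are connected, have connected complement, and have $n$ crossing plaquettes.

**Lemma 3.** *We have $|\mathcal A_n|\le C^n$. Suppose $X_\emptyset=0$ and $X_A-X_{A'}$ is $Cv|A\triangle A'|$-subgaussian for all finite sets. Then, for $\lambda>0$ with $\lambda^2/v$ large enough,*

$$
\mathbb P\Big(\max_{A\in\mathcal A_n}X_A>\lambda n\Big)\le Ce^{-c\,n^{1/4}\lambda^2/v}.
$$

*Proof.* The cycles of our graph are generated by lattice squares and by triangles inside plaquettes. If a set and its complement are connected, then for every splitting of the edge boundary into two nonempty parts, some generating cycle meets both [20]. The crossing plaquettes are therefore linked by steps of bounded length. They are all visited by a walk of length $Cn$ from the origin, which gives $|\mathcal A_n|\le C^n$.

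For $\ell=2^k$, let $A_k$ be the union of the dyadic cubes of side $\ell$ that are more than half filled by $A$. Thus $A_0=A$.

The set $A$ has at most $dn$ boundary bonds. In a box with sides $\ell$ or $2\ell$, the isoperimetric inequality bounds the volume of the smaller of the two parts cut out by $A$ by $C\ell$ times the number of boundary bonds in the box. For single cubes this gives

$$
|A\triangle A_k|\le C\ell n .
$$

For two neighbouring cubes of which exactly one is in $A_k$, it shows that they contain at least $c\ell^{d-1}$ boundary bonds. So $A_k$ has at most $j_k=Cn\ell^{1-d}$ faces, each within distance $C\ell$ of the walk. In particular $A_k$ is empty unless $j_k\ge1$, which requires $2^k\le C\sqrt n$.

List the faces in the order of the walk. Their successive displacements are at most $j_k$ integer vectors of total length at most $Cn$. The faces determine $A_k$, so the number of possible pairs $(A_k,A_{k+1})$ is at most

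$$
(2+n/j_k)^{Cj_k}\le\exp\left[C(k+1)\,n\,4^{-k}\right].
$$

The last step uses $d\ge3$.

Finally write $X_A=\sum_k(X_{A_k}-X_{A_{k+1}})$. If $X_A>\lambda n$, some term exceeds $c\lambda n2^{-k/4}$. At scale $k$ this has probability at most

$$
\exp\left[C(k+1)\,n\,4^{-k}-c\,(\lambda^2/v)\,n\,2^{-3k/2}\right].
$$

For large $\lambda^2/v$ the negative term dominates at every scale. Summing over $2^k\le C\sqrt n$ gives the claim. ∎

Droplets are small, so they lift to elements of $\mathcal A_n$. We extend (12) to finite subsets of $\mathbb Z^d$ by projecting them on the torus, which does not increase $|A\triangle A'|$.

Take $\lambda=(b-a)/(4d+4)$, so that $\lambda\ge cM$ and $\lambda^2/v\ge cM/\ln M$. If $X_A$ and $Y_A$ are both at most $\lambda n$, then (13) gives $\mu^\sigma(A)\le e^{-\lambda n}$. We control $X_A$ by Lemma 3 and $Y_A$ by a union bound over $\mathcal A_n$. At a pure balanced point this yields

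$$
\mathbb P^\sigma(\text{the origin has a droplet with $n$ crossing plaquettes})\le Ce^{-c\,n^{1/4}M/\ln M}. \tag{17}
$$

The sum over $n$ is at most $e^{-cM/\ln M}<\delta/2$, uniformly in $L$, $t$ and $\theta$.

### F. Coexistence

We first bound $\theta$ at pure balanced points. Lemma 1 for a single cell gives

$$
\varphi^+\le\theta\,\mathbb E^+\kappa+S^+(u_0)+b+C,\qquad
\varphi^-\le\theta\,\mathbb E^-\kappa+S^-(u_0)+a+C. \tag{18}
$$

Constant configurations give $\varphi^+\ge\theta M+b$ and $\varphi^-\ge-\theta M$. Purity gives

$$
\mathbb E^+\kappa\ge M(1-2\delta)>M-1\ge\mathbb E^-\kappa. \tag{19}
$$

Together with balance, these bounds imply $-C\le\theta\le CM$.

Fix $L$, and let $I$ be the set of $t\ge0$ for which some $(t,\theta)$ is pure and balanced.

* *$I$ is nonempty.* As $t\to\infty$ the minority cells disappear from both ensembles, uniformly for bounded $\theta$. The limit of $\varphi^+-\varphi^-$ has slope at least $2$ in $\theta$, so it changes sign.
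* *$I$ is closed*, by continuity and the bound on $\theta$.
* *$I$ is open in $[0,\infty)$.* By (19), $\partial_\theta(\varphi^+-\varphi^-)>0$, so balance extends to nearby $t$. Purity extends too, because by (17) it holds with $\delta/2$.

Hence $I=[0,\infty)$, and there is a pure balanced point $(0,\theta_L)$.

At $t=0$ both $\varphi^\pm/M$ converge to $f$ as $L\to\infty$, for every $\theta$. Indeed, any configuration can be brought into the ensemble $\sigma$ by overwriting a grid of hyperplanes, spaced by about $L/8$, with a letter of type $\sigma$. At fixed $M$ this costs $O(L^{d-1})$ in energy and entropy.

Choose a subsequence along which $\theta_L$ converges to a limit $\theta_M$ and both $\mathbb P^\pm$ converge locally. By convexity, the limits $\bar q^{\,\pm}$ of $\mathbb E^\pm\kappa/M$ are subgradients of $f$ at $\theta_M$. By (19),

$$
q_-(\theta_M)\le\bar q^{\,-}<\bar q^{\,+}\le q_+(\theta_M).
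$$

This proves part 1 of Theorem 1.

The restriction to an ensemble affects the conditional law in a fixed cube only if a minority cluster of diameter at least $L/10$ touches that cube. By (17) this event has vanishing probability. The two limit laws, conditioned on the tables, are therefore Gibbs states of the unrestricted model.

By (17) their minority clusters are finite. The ergodic theorem for the tables gives the bound on the mean density for almost every sample. This proves part 2.

### G. The transition line

Below, $o(1)$ refers to $M\to\infty$, uniformly in the temperatures. Let $s(q)$ be the entropy of an Ising spin of mean $q$. Then $\ln2\cosh\theta=\max_q[\theta q+s(q)]$, with the unique maximizer $\tanh\theta$.

Subadditivity of entropy gives $S^\pm(u_0)\le Ms(\bar q^{\,\pm})$ in the limit states. From (9), (18) and $\varphi^+\ge\theta M+b$ we obtain

$$
f_{\rm loc}(\theta_M)-o(1)\le f(\theta_M)\le\theta_M\bar q^{\,-}+s(\bar q^{\,-})+\frac{\beta^2}4+o(1)\le f_{\rm liq}(\theta_M)+o(1). \tag{20}
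$$

Thus $-C\le\theta_M\le\theta_\infty+o(1)$. The first bound in (18), with $\bar q^{\,+}\ge1-2\delta$, then gives $f(\theta_M)=f_{\rm loc}(\theta_M)+o(1)$.

To bound $\theta_M$ from below we construct a trial liquid. By (4),

$$
s(q_\infty)=\ln(1+e^{-2\theta_\infty})+\theta_\infty(1-q_\infty)\ge\beta^2/4 .
$$

Let $\mathcal Y$ be the set of letters with $|\kappa-Mq_\infty|\le2$. It excludes $*$ and has at least $M^{-C}e^{Ms(q_\infty)}$ elements. In a row whose parents lie in $\mathcal Y$, call a letter of $\mathcal Y$ *good* if its rank is at most $Ke^{-\beta^2M/4+\sqrt M}$. A good letter has $W\ge\beta^2M/2-o(M)$.

The number of good letters is hypergeometric, with mean at least

$$
M^{-C}e^{M[s(q_\infty)-\beta^2/4]+\sqrt M}\to\infty .
$$

By Chebyshev's inequality it exceeds half its mean with probability $1-o(1)$.

Take boundary letters in $\mathcal Y$ and choose the cells one at a time, parents first, uniformly among the good letters. If there is none, take a fixed letter of $\mathcal Y$. Each table is independent of the earlier choices, so (2) gives, for bounded $\theta$,

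$$
f(\theta)\ge\theta q_\infty+s(q_\infty)+\frac{\beta^2}4-o(1)=f_{\rm loc}(\theta)+(\theta_\infty-\theta)(1-q_\infty)-o(1).
$$

At $\theta=\theta_M$ this forces $\theta_M\ge\theta_\infty-o(1)$. Hence $\theta_M\to\theta_\infty$. All the inequalities in (20) then become equalities in the limit, which forces $\bar q^{\,-}\to q_\infty$.

We still need a lower bound on $q_-$. Condition on the ranks $r_*$, and apply Jensen's inequality to the remaining disorder. By (6) and (7), each entry other than $*$ has mean weight at most $e^{a'}$, with $a'=\beta^2M/4+o(M)$. A plaquette can equal $*$ only if its apex is locked. Therefore

$$
Mf(\theta)\le\mathbb E\ln\left[e^{\theta M+\max\{W(*),a'\}}+(2\cosh\theta)^Me^{a'}\right].
$$

By (8), $f\le\max\{f_{\rm loc},f_{\rm liq}\}+o(1)$. Convexity now gives, for fixed $h>0$,

$$
q_-(\theta_M)\ge\frac{f_{\rm liq}(\theta_\infty)-f_{\rm liq}(\theta_\infty-h)}h-o(1).
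$$

Letting $h\downarrow0$ completes part 3.

For continuity, fix $q_0<1$ above the largest value of $q_\infty$. For large $M$ we have $q_-<q_0<q_+$ at $\theta_M$, so $\theta_M$ is the unique minimizer of $f(\theta)-q_0\theta$. The function $f$ is jointly continuous in $(\theta,\beta,\beta')$, because the energies are bounded and the law of $r_*$ is continuous in $\beta'$. Hence $\theta_M$ is continuous.

Finally, changing one cell changes the conditional law of a neighbour by at most $C_d\beta M$ in total variation, whatever $\theta$ and $y$. For small $\beta M$ Dobrushin's condition holds, and it makes the covariances of single-cell observables summable, uniformly in the volume [21]. The second $\theta$-derivative of $\ln Z_\Lambda/|\Lambda|$ is then bounded, so $f$ is differentiable. Theorem 1 is proved. ∎

### H. A model without quenched disorder

The argument also applies to a deterministic, translation-invariant Hamiltonian. Give each cell $d+1$ labels in $\{1,\dots,K\}$, one for each plaquette containing it. A plaquette has energy $E_r$, where $r$ is the sum of its labels modulo $K$. Couple the replicas through the factor $\exp(h\sum_i\mathbf 1[x_i=y_i])$ with $h>0$, so that the overlap counts whole cells.

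In the uncoupled system the plaquettes are independent, and any proper subset of the labels of a plaquette is uniform. Expanding $e^{h\mathbf 1}=1+(e^h-1)\mathbf 1$ gives, up to boundary terms,

$$
\frac{Z(h;y)}{Z(0)}=\sum_{B}\left(\frac{e^h-1}{K^{d+1}}\right)^{|B|}\prod_{\Delta_i\subset B}\frac{Ke^{-\beta E_{r_i(y)}}}{z(\beta)} .
$$

Up to an analytic factor, this is the model of Subsections C–F with two letters, where $*$ means $i\in B$. The parameters are $\kappa=\pm M$ and $e^{2\theta M}=(e^h-1)/K^{d+1}$. The tables are $W_i(*)=-\beta E_{r_i(y)}$ and $W_i(u)=\ln(z(\beta)/K)$ for $u\ne*$.

The ranks $r_i(y)$ are independent with law $p$. So (A) and (B) follow from (7) and (8), and (C) is trivial. The fraction of agreeing cells is $e^h/(e^h-1)$ times the density of $B$. It therefore jumps by at least $1-2\delta$, for $d\ge3$, large $M$ and the same range of temperatures.

This second model is not glassy. It shows that the transition does not require disorder in the Hamiltonian.

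## IV. Two-dimensional glasses

### A. The models

Now let $d\le2$ and let $M\ge1$ be arbitrary. Let $H$ be any sum of uniformly bounded terms of uniformly bounded range, one for each site. Given $H$, let $y$ be drawn from a Gibbs state at $T'>0$. We assume only that the law of $(H,y)$ is stationary and ergodic.

This covers every deterministic translation-invariant $H$ with an ergodic reference state, for instance the plaquette model of [16]. It also covers (5). Cutting $\Lambda$ into blocks and using the ergodic theorem shows that $\ln Z_\Lambda/(M|\Lambda|)\to f$ in $L^1$.

**Theorem 2.** *Under these assumptions, for all $T,T'>0$ and all $\theta=\epsilon/T>0$,*

$$
\cosh2\theta-q_+\sinh2\theta\ \ge\ e^{-2\theta q_-}. \tag{21}
$$

*In particular,*

$$
q_+-q_-\le\frac\epsilon T,\qquad 1-q_+\ge\frac{4\theta}{e^{4\theta}-1}\,(1-q_-). \tag{22}
$$

No parameter of the Hamiltonian appears in these bounds. The first one forbids a first-order line that approaches $\epsilon=0$ with a jump bounded away from zero, as the mean-field line does. The second forbids a jump from a liquid to an almost completely locked phase at bounded $\theta$. For large $M$, the transition of Theorem 1 violates the first bound near $T_s$, and the second at every fixed $T>T_s$.

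### B. The bound on the jump

As in the work of Aizenman and Wehr [11], we compare a surface bound with a bulk response. Since $y$ is discrete, we obtain the response by flipping a sparse random set of its spins. Constants may now depend on the model and the temperatures.

Let $Q$ be a cube of side $\ell$, containing $N=M\ell^d$ spins, and put $\gamma=1/N$. In a much larger cube $\Lambda$ tiled by translates of $Q$, consider the two systems with couplings $\theta\pm\gamma$. For a spin $\alpha$ write $m^\pm_\alpha=\langle x_\alpha y_\alpha\rangle_\pm$, and let $q_Q^\pm$ be its average over $Q$. Set

$$
G(y)=\ln Z_\Lambda(\theta+\gamma;y)-\ln Z_\Lambda(\theta-\gamma;y).
$$

*Step 1: the two systems have overlaps $q_\pm$.* For $s>0$, apply Jensen's inequality and then cut the interactions across the boundary of $Q$:

$$
sNq_Q^+\le\ln\left\langle e^{s\sum_{\alpha\in Q}x_\alpha y_\alpha}\right\rangle_+\le\ln\frac{Z_Q(\theta+\gamma+s;y)}{Z_Q(\theta+\gamma;y)}+C\ell^{d-1}.
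$$

Let $\ell\to\infty$ and then $s\to0$. The positive part of $q_Q^+-q_+$ tends to zero in mean, uniformly in $\Lambda$ and in the tile.

On the other hand, by convexity, the average of $\mathbb Eq_Q^+$ over the tiles has lower limit at least $q_+$ as $\Lambda$ grows. So the tile average of $\mathbb E|q_Q^+-q_+|$ tends to zero when first $\Lambda$ and then $\ell$ grow. The same holds for $q^-_Q-q_-$. We can therefore choose $\Lambda$ and a tile $Q$ for each $\ell$ so that $q_Q^\pm\to q_\pm$ in probability.

*Step 2: the surface bound.* Cut the same interactions in $G$, and use $2\gamma N=2$. If $y$ and $y'$ differ only in $Q$, we find

$$
|G(y)-G(y')|\le C\ell^{d-1}\le C\sqrt N. \tag{23}
$$

The last inequality uses $d\le2$.

*Step 3: weak noise preserves typical properties.* Fix $\tau_0>0$. Obtain $y^\tau$ by flipping each spin of $Q$ at rate one for a time $\tau\le\tau_0/\sqrt N$.

Split the spins of $Q$ into a bounded number of classes, so that no two spins of a class interact. Condition on $H$ and on all spins outside one class. The spins of that class are then independent. Each takes either value with probability at least some $p_0>0$, because $T'>0$.

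Applying the noise to this class changes each marginal by at most $\tau$. The likelihood ratio therefore has second moment at most

$$
(1+2\tau^2/p_0)^N\le e^{2\tau_0^2/p_0}.
$$

By Cauchy–Schwarz, a $[0,1]$-valued function with mean $\eta$ has mean at most $e^{\tau_0^2/p_0}\sqrt\eta$ after this noise. Iterating over the classes, events of vanishing probability for $y$ have vanishing probability for $y^\tau$. Hence $q_Q^\pm(y^\tau)\to q_\pm$ in probability, uniformly in $\tau$.

*Step 4: the response.* Define

$$
\Gamma(m)=\ln(\cosh2\theta-m\sinh2\theta).
$$

Flipping $y_\alpha$ changes $\ln Z_\Lambda(\theta\pm\gamma;y)$ by

$$
\ln\left\langle e^{-2(\theta\pm\gamma)x_\alpha y_\alpha}\right\rangle_\pm=\Gamma(m_\alpha^\pm)+O(\gamma).
$$

The function $\Gamma$ is concave and $\Gamma(\pm1)=\mp2\theta$, so $\Gamma(m)\ge-2\theta m$ on $[-1,1]$. Use Jensen's inequality for the system $+$ and this linear bound for the system $-$:

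$$
\frac{d}{d\tau}\mathbb EG(y^\tau)\le N\,\mathbb E\left[\Gamma(q_Q^+(y^\tau))+2\theta q_Q^-(y^\tau)\right]+C=N\left[\Gamma(q_+)+2\theta q_-+o(1)\right].
$$

Integrate up to $\tau_0/\sqrt N$, compare with (23), and let $\ell\to\infty$. This gives $\tau_0[\Gamma(q_+)+2\theta q_-]\ge-C$, with $C$ independent of $\tau_0$. Since $\tau_0$ is arbitrary, $\Gamma(q_+)\ge-2\theta q_-$, which is (21).

Hoeffding's lemma gives $\Gamma(m)\le-2\theta m+2\theta^2$, and the first bound in (22) follows. For the second, rewrite (21) as

$$
(1-q_+)\sinh2\theta\ge e^{-2\theta q_-}-e^{-2\theta}\ge2\theta e^{-2\theta}(1-q_-).\qquad∎
$$

## V. Conclusions

We have proved that the quenched first-order line of [2] exists in a finite-range glass model in every dimension $d\ge3$. The Maxwell construction gives its position and its jump exactly as $M\to\infty$, including the relation $\epsilon\simeq T\Sigma(T)$ near $T_s$. Coexistence has its usual meaning: one reference configuration supports two Gibbs states, each containing dilute finite droplets of the other. In $d\le2$ a general inequality excludes this phase diagram.

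Several questions remain open. We have shown that the line cannot continue to arbitrarily high temperature, but not that it ends in a continuous critical point with random-field exponents. Theorem 2 does not exclude jumps small enough to satisfy (21). We have not treated small $M$ in $d\ge3$, particles in the continuum, or the annealed coupling.

Finally, the uncoupled model (5) has an analytic free energy at every finite $M$. As the simulations in [6] suggested, a first-order overlap transition in finite dimension does not by itself imply a thermodynamic singularity at $\epsilon=0$.
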